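\documentclass[11pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\dk}{\,\mathrm d\bar k}
\newcommand{\f}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Kolmogorov-Zakharov spectrum without isotropy]{Stationary stability of the Kolmogorov-Zakharov spectrum without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

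\begin{abstract}
We study steady states of the kinetic wave equation for the cubic Schr\"odinger equation in dimension three, with a forcing that has no symmetry. We prove that the Kolmogorov-Zakharov mass cascade $|k|^{-7/3}$ is nonlinearly stable in the stationary setting: a small forcing of finite mass produces a unique nearby steady state with prescribed mass flux. This state sends mass to the origin, and momentum and energy to infinity. It becomes isotropic at both ends if the forcing decays at a power rate. This removes the isotropy assumption from a theorem of Collot, Dietert and Germain. The main step is a spectral condition for every spherical harmonic, which we prove without numerical input.
\end{abstract}

\maketitle

\section{The kinetic wave equation and anisotropic cascades}

\subsection{The equation and its explicit solutions}

In the weakly turbulent regime, the Fourier spectrum $n(t,k)$, $k\in\R^3$, of the cubic Schr\"odinger equation obeys $\partial_tn=\cC(n)$, where
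\begin{multline}\label{collision}
\cC(n)(k_1)=\frac1{\pi^2}\iiint\delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\\
\times[(n_1+n_2)n_3n_4-(n_3+n_4)n_1n_2]\,\dd k_2\,\dd k_3\,\dd k_4 .
\end{multline}
Here $\omega_i=|k_i|^2$ and $n_i=n(k_i)$. On radial functions $n=f(\omega)$, this is the isotropic operator of \cite{CDG}. We set $\dd\bar k=\dd k/(2\pi)$, which reduces to $\sqrt\omega\,\dd\omega$ on radial functions. Mass, momentum and energy, that is $\int(1,k,|k|^2)\,n\dk$, are formally conserved.

Zakharov \cite{Z} found the out-of-equilibrium steady states
\[
\f_j=(j/j^*)^{1/3}\,\f,\qquad \f=\omega^{-7/6}=|k|^{-7/3},
\]
known as Kolmogorov-Zakharov (KZ) spectra. The spectrum $\f_j$ carries a flux $j$ of mass from infinity to the origin. The constant $j^*>0$ is defined in \eqref{jstar}.

\subsection{Cascades and isotropy}

The physical theory \cite{DNPZ,ZLF} rests on universality: far from the forced scales, a steady spectrum should remember only the fluxes. Collot, Dietert and Germain proved this near $\f_j$ for radial spectra. They showed in \cite[Theorem 1.1]{CDG} that $-\cC(f)=\phi$ has a solution close to $\f_j$, with KZ tails, whenever $\phi$ is \emph{radial} and
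\[
|\phi|\le\epsilon j\,\omega^{-3/2}\min(\omega^\delta,\omega^{-\delta}),\qquad 0<\delta<1/12 .
\]

Universality also requires the spectrum to forget the direction of the forcing. As Balk and Zakharov \cite{BZ} explained, each spherical harmonic then has its own Mellin symbol, and a radial analysis says nothing about these. A zero on the critical line would be an anisotropic mode that persists at all scales. There are infinitely many symbols, and the kernel of the linearized operator changes sign.

\subsection{Main result}

We measure the forcing with the scale-invariant norm
\[
\|\phi\|=\sup\omega^{3/2}|\phi|+\int_{\R^3}|\phi|\dk .
\]
For rates of convergence we use $[\phi]_\delta=\sup\omega^{3/2}\max(\omega^\delta,\omega^{-\delta})|\phi|$. The mass flux from infinity and the weak form $\langle\cC(n),\chi\rangle$ are defined in Section \ref{sec:flux}.

\begin{thm}\label{thm:main}
There are $\epsilon,C,\delta_0>0$ with the following property. Let $j^\infty>0$ and let $\phi:\R^3\setminus\{0\}\to\R$ be any Borel function with $\|\phi\|\le\epsilon j^\infty$. Then the equation
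\begin{equation}\label{steady}
-\cC(n)(k)=\phi(k),\qquad k\in\R^3\setminus\{0\},
\end{equation}
has a positive solution with mass flux $j^\infty$ from infinity such that
\[
\sup\Big|\frac n{\f_{j^\infty}}-1\Big|\le C\,\frac{\|\phi\|}{j^\infty}.
\]
It is the only solution with this flux for which the left-hand side is at most $C\epsilon$. With $j^0=j^\infty+\int\phi\dk$, it satisfies:
\begin{enumerate}[(i)]
\item \emph{Isotropic tails.} If $0<\delta\le\delta_0$ and $[\phi]_\delta<\infty$, then for all $k\neq0$,
\[
\Big|\frac{n}{\f_{j^0}}-1\Big|\lesssim_\delta\frac{[\phi]_\delta}{j^\infty}\,\omega^{\delta}
\qquad\text{and}\qquad
\Big|\frac{n}{\f_{j^\infty}}-1\Big|\lesssim_\delta\frac{[\phi]_\delta}{j^\infty}\,\omega^{-\delta}.
\]
\item \emph{Cascades.} For every Lipschitz function $\chi$ on $\R^3$ which is constant outside a compact set,
\begin{equation}\label{balance}
-\langle\cC(n),\chi\rangle=\int\phi\chi\dk+j^\infty\chi(\infty)-j^0\chi(0).
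\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}[Hypotheses]
No sign or symmetry is imposed on $\phi$. Since $\|\phi\|\lesssim_\delta[\phi]_\delta$, the forcings of \cite{CDG} are covered, and no power decay is needed for existence and uniqueness. For $\phi=0$ the theorem shows that every steady state uniformly close to a KZ spectrum, in the relative sense, is a KZ spectrum.
\end{rem}

\begin{rem}[Cascades]
Apply \eqref{balance} to $k$ and $|k|^2$, cut off at a large radius. The sink at the origin takes the mass $j^0$, but no momentum or energy. Hence the injected momentum $\int k\phi\dk$ and energy $\int|k|^2\phi\dk$ flow to infinity, whenever these integrals converge.
\end{rem}

\begin{rem}[Position of the sink]
Since $\cC$ commutes with translations, the theorem can be applied around any point $k_0$. If $\phi$ is bounded with compact support and $j^\infty$ is large, we get a steady state for each $|k_0|\le1$, all with the same forcing and mass flux. The momentum flux at infinity is then $\int k\phi\dk-j^0k_0$.
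\end{rem}

\begin{rem}[Limitations]
The result is perturbative, and large anisotropic forcings are not treated. The exponent $\delta_0$ is not explicit, whereas \cite{CDG} reaches every $\delta<1/12$ in the radial case. Nothing is claimed about stability in time.
\end{rem}

\subsection{Mathematical literature}

The closest work is \cite{CDG}, and we follow its plan of inverting the linearized operator by a Wiener-type lemma and closing with a contraction. It builds on the radial analysis of Escobedo, Mischler and Vel\'azquez \cite{EMV1,EMV2}, where the zeros of the radial symbol were located numerically. Wang \cite{W} recently proved stability in time, and convergence to the steady states of \cite{CDG}, for small isotropic perturbations. Costa, Nazarenko and Krstulovic \cite{CNK} studied the linearized evolution by Mellin transform and by simulations.

The decomposition into Mellin symbols is due to Balk and Zakharov \cite{BZ}, and the symmetrization in Section \ref{sec:zakharov} is a form of Zakharov's transformation \cite{Z,ZLF}. The positivity in \eqref{G} is the monotonicity property used by Lu \cite{Lu} and by Escobedo and Vel\'azquez \cite{EV}.

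Without isotropy, local well-posedness was proved in \cite{GIT}, and the equation was derived from the Schr\"odinger dynamics in \cite{DH}. We know of no earlier construction of cascading steady states of \eqref{collision} with a non-radial forcing.

\section{Notations}

We write $\hat k=k/|k|$ and $\f_x=x^{-7/6}$ when $x$ is a frequency. On a quartet, $\f_i=\omega_i^{-7/6}$. The Legendre polynomial of degree $\ell$ is $P_\ell$, and $\bar\phi(\omega)$ is the spherical mean of $\phi$.

The frequencies of a resonant quartet $\omega_1+\omega_2=\omega_3+\omega_4$, sorted, are $m\le p\le q\le M$. Thus $m+M=p+q$, and we set
\[
t=p-m=M-q,\qquad t'=q-m=M-p,\qquad t\le t'.
\]
These letters also serve as indices, so that $k_m+k_M=k_p+k_q$. We put $\sigma_m=\sigma_M=1$, $\sigma_p=\sigma_q=-1$ and
\[
\rho_i=(\omega_i/M)^{7/6},\qquad \Delta=\sum_i\sigma_i\rho_i=1+\rho_m-\rho_p-\rho_q .
\]
For $c\ge0$ we use the norms $\|u\|_{s,c}=\sup|u|/(c+\omega^s)$. All functions are Borel.

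\section{Resonant quartets and locality}

\subsection{The angular distribution}

Fix the four frequencies. Let $\E$ denote the expectation for the probability measure on $(\mathbb S^2)^4$ proportional to $\delta(k_1+k_2-k_3-k_4)$, and put $\xi=k_1-k_3=k_4-k_2$. We have
\[
\iint\delta(k_1-k_3-\xi)\,\dd\hat k_1\dd\hat k_3=\frac{2\pi}{|k_1||k_3||\xi|}
\]
if $|k_1|,|k_3|,|\xi|$ are the sides of a triangle, and the integral vanishes otherwise. The same holds for $(k_4,k_2)$. The admissible range of $|\xi|$ is that of the pair containing $k_m$, and it has length $2\sqrt m$.

Hence $|\xi|$ is uniform on this range. Given $\xi$, the two pairs are independent and their laws are invariant under rotations about $\xi$. The same description holds with $\xi=k_1+k_2$. The total mass of the measure is $32\pi^3\sqrt m/\prod|k_i|$, which gives
\begin{equation}\label{disint}
\sqrt{\omega_1}\,\cC(n)(k_1)=\iint\sqrt m\;\E\big[(n_1+n_2)n_3n_4-(n_3+n_4)n_1n_2\,\big|\,k_1\big]\,\dd\omega_3\,\dd\omega_4 .
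\end{equation}

Take $\xi=k_M-k_q=k_p-k_m$. Since $M-q=p-m$, we have
\[
k_q\cdot\hat\xi=k_m\cdot\hat\xi=:a,\qquad k_M\cdot\hat\xi=k_p\cdot\hat\xi=:b=\sqrt{a^2+t}.
\]
As $|\xi|=b-a$ is uniform, $a$ has density $(1-a/b)/(2\sqrt m)$ on $[-\sqrt m,\sqrt m]$. In particular $|a|$ is uniform on $[0,\sqrt m]$.

\begin{lem}\label{lem:gamma}
Let $\Gamma_{ij}=\E P_\ell(\hat k_i\cdot\hat k_j)$ and $b'=\sqrt{a^2+t'}$. Then
\[
(-1)^\ell\Gamma_{mM}=\frac{(m/M)^{\ell/2}}{2\ell+1},\qquad \Gamma_{mi}=\frac{(m/\omega_i)^{\ell/2}}{2\ell+1}\quad(i=p,q),
\]
and
\begin{gather*}
\Gamma_{Mp}=\E P_\ell\Big(\frac b{\sqrt p}\Big)P_\ell\Big(\frac b{\sqrt M}\Big),\qquad
\Gamma_{pq}=\E P_\ell\Big(\frac b{\sqrt p}\Big)P_\ell\Big(\frac a{\sqrt q}\Big),\\
\Gamma_{Mq}=\E P_\ell\Big(\frac{b'}{\sqrt q}\Big)P_\ell\Big(\frac{b'}{\sqrt M}\Big).
\end{gather*}
\end{lem}

\begin{proof}
If $|k_i-k_m|$ is uniform, then $\hat k_i\cdot\hat k_m$ has density $|k_i|/(2|k_i-k_m|)$. The generating function of the $P_\ell$ gives the first line, where for $i=M$ one replaces $k_m$ by $-k_m$. The formulas for $\Gamma_{Mp}$ and $\Gamma_{pq}$ follow from the addition theorem, by averaging over rotations about $\xi$. Exchanging $p$ and $q$ gives $\Gamma_{Mq}$.
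\end{proof}

For $\ell=1$ this yields
\begin{equation}\label{gamma1}
\begin{gathered}
\E\, k_m\cdot k_p=\E\, k_m\cdot k_q=-\E\, k_m\cdot k_M=-\E\, k_p\cdot k_q=\tfrac m3,\\
\E\, k_M\cdot k_p=t+\tfrac m3,\qquad \E\, k_M\cdot k_q=t'+\tfrac m3 .
\end{gathered}
\end{equation}
For $\ell=2$, using $\E a^2=m/3$ and $\E a^4=m^2/5$,
\begin{equation}\label{gamma2}
Mq\,\Gamma_{Mq}=\tfrac{m^2}5+t'^2-\tfrac{tt'}2,\quad
Mp\,\Gamma_{Mp}=\tfrac{m^2}5+t^2-\tfrac{tt'}2,\quad
pq\,\Gamma_{pq}=\tfrac{m^2}5-\tfrac{tt'}2 .
\end{equation}

\subsection{Zakharov's transformation}\label{sec:zakharov}

The measure $\sqrt m\,M^{7/6}\f_1\f_2\f_3\f_4\,\dd\omega_1\dd\omega_3\dd\omega_4$ is invariant under dilations and under the eight relabellings that preserve the resonance relation. We describe a sorted quartet by its scale $q$ and by its shape, normalized by
\[
q=1,\qquad 0<m<p<1,\qquad M=1+p-m .
\]
The measure then becomes eight copies of
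\begin{equation}\label{mu}
\frac{\dd q}q\,\dd\mu,\qquad \dd\mu=m^{-2/3}p^{-7/6}\,\dd m\,\dd p .
\end{equation}
In particular, if $\Phi$ is homogeneous of degree $0$,
\begin{equation}\label{zak}
\omega_1\iint\sqrt m\,M^{7/6}\f_1\f_2\f_3\f_4\,\Phi\,\dd\omega_3\dd\omega_4=\int\sum_{\text{relabellings}}\Phi\;\dd\mu .
\end{equation}
Since $\int m^{-s}\dd\mu<\infty$ for $s<1/6$, the integral \eqref{disint} converges absolutely when $n/\f$ is bounded.

\section{Cascades, fluxes of mass, momentum and energy}\label{sec:flux}

\subsection{Weak formulation}

Let $n/\f$ be bounded, and let $\chi$ be Lipschitz and constant for $\omega\ge R$. We define
\[
\langle\cC(n),\chi\rangle=\iiint\sqrt m\;\E\big[n_1n_2n_3(\chi_3+\chi_4-\chi_1-\chi_2)\big]\,\dd\omega_1\dd\omega_3\dd\omega_4 .
\]
In the variables \eqref{mu}, the last factor is $O(\min(1,\sqrt q)\,\ind_{qm<R})$, so the integral converges absolutely. If $\chi$ has compact support in $\R^3\setminus\{0\}$, it equals $\int\cC(n)\chi\dk$ by symmetrization.

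The fluxes are encoded in the potential
\[
\cK(n)(r)=\langle\cC(n),(r-\omega)_+\rangle .
\]
Scaling gives $\cK(n)(r)=O(r)$, and testing against radial functions gives
\begin{equation}\label{Kpp}
\cK(n)''(r)=\sqrt r\;\overline{\cC(n)}(r).
\end{equation}
For radial $f$ we sort the three arguments of $f$ as $x_1\le x_2\le x_3$, and sum over the choice of $\omega_3$ among them. With $d=(x_1+x_2-x_3)_+$, this gives
\begin{equation}\label{G}
\begin{gathered}
\cK(f)(r)=2\iiint_{x_1<x_2<x_3}G_r\,f(x_1)f(x_2)f(x_3)\,\dd x_1\dd x_2\dd x_3,\\
G_r=\sqrt{x_1}\,(x_2-x_1-|r-x_3|)_++\sqrt d\,\min(r-d,\,x_3-x_2,\,x_3-r)_+ .
\end{gathered}
\end{equation}
By homogeneity,
\begin{equation}\label{jstar}
\cK(\f)(r)=j^*r\quad\text{for some }j^*>0,
\end{equation}
and \eqref{Kpp} shows that $\cC(\f)=0$.

\subsection{Cascades}

For $\|\phi\|<\infty$ and $j^\infty\in\R$, put
\[
S(r)=j^\infty r+\int\min(r,\omega)\,\phi\dk,\qquad
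\cF(n)=\omega^{3/2}\cC(n)-\frac2\omega\,\cK(n)(\omega).
\]
Suppose that $n/\f$ is bounded and solves \eqref{steady}. Then $\cK(n)''=-\sqrt r\,\bar\phi$ and $\cK(n)=O(r)$, so $\cK(n)=S$ for exactly one $j^\infty$. We call this number the \emph{mass flux from infinity}.

\begin{prop}\label{prop:flux}
Let $n/\f$ be bounded. Then $n$ solves \eqref{steady} with mass flux $j^\infty$ if and only if
\begin{equation}\label{Feq}
\cF(n)=-\omega^{3/2}\phi-2S(\omega)/\omega .
\end{equation}
In that case \eqref{balance} holds.
\end{prop}

\begin{proof}
One implication is clear. Assume \eqref{Feq} and let $D=\cK(n)-S$. Then $\omega^{3/2}(\cC(n)+\phi)=2D/\omega$. Taking spherical means gives $r^2D''=2D$, so $D=c_1r^2+c_2/r$. Since $D=O(r)$ on $(0,\infty)$, we get $D=0$.

The identity \eqref{balance} holds for $\chi=1$ by the definition of $j^0$, and for $\chi=(1-\omega)_+$ because $\cK(n)(1)=S(1)$. We may therefore assume that $\chi(0)=\chi(\infty)=0$. Such a $\chi$ is a limit of uniformly Lipschitz functions supported away from the origin, and dominated convergence concludes.
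\end{proof}

\section{Proof of the main result}

Write $\cF(\f w)=\mathcal T(w,w,w)$ with $\mathcal T$ symmetric and trilinear. Then
\[
\cF(\f(1+u))=-2j^*+\cA u+\cN(u),
\]
where $\cA u=3\mathcal T(1,1,u)$ and $\cN(u)=3\mathcal T(1,u,u)+\mathcal T(u,u,u)$. The next two propositions are proved in Sections \ref{sec:linear} and \ref{sec:nonlinear}.

\begin{prop}\label{prop:linear}
The operator $\cA$ is invertible on bounded functions. There is $\delta_0\in(0,1/12]$ such that $\|\cA^{-1}u\|_{s,c}\lesssim\|u\|_{s,c}$, uniformly for $|s|\le\delta_0$ and $c\ge0$.
\end{prop}

\begin{prop}\label{prop:nonlinear}
Uniformly for $|s|\le1/12$ and $c\ge0$,
\[
\|\mathcal T(u,v,w)\|_{s,c}\lesssim\|u\|_{s,c}\|v\|_\infty\|w\|_\infty .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\cC$ is cubic, we may take $j^\infty=j^*$. With $n=\f(1+u)$, equation \eqref{Feq} reads
\[
u=\cA^{-1}\big(\Phi-\cN(u)\big),\qquad \Phi=-\omega^{3/2}\phi-2\big(S(\omega)/\omega-j^\infty\big),
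\]
and $\|\Phi\|_\infty\le2\|\phi\|$. By the two propositions with $s=0$, the right-hand side is a contraction on the ball $\|u\|_\infty\le C\epsilon$, if $C$ is large and then $\epsilon$ is small. With Proposition \ref{prop:flux}, this gives existence, uniqueness, positivity, the uniform bound and (ii).

Assume now $[\phi]_\delta<\infty$. Then
\[
\frac{S(r)}r-j^\infty=\int\min\Big(1,\frac\omega r\Big)\phi\dk,\qquad
\frac{S(r)}r-j^0=-\int\Big(1-\frac\omega r\Big)_+\phi\dk
\]
are $O_\delta([\phi]_\delta r^{-\delta})$ and $O_\delta([\phi]_\delta r^{\delta})$ respectively. For $c>0$ the norm $\|u\|_{-\delta,c}$ is finite, and
\[
\|u\|_{-\delta,c}\le C_\delta[\phi]_\delta+O(\epsilon)\,\|u\|_{-\delta,c}.
\]
We absorb the last term and let $c\to0$, which proves the second estimate in (i). The function $n/\f_{j^0}-1$ is also $O(\epsilon)$. It solves the same equation with $\Phi$ replaced by $(j^*/j^0)(\Phi+2j^0-2j^\infty)=O_\delta([\phi]_\delta\omega^\delta)$. The first estimate follows in the same way.
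\end{proof}

\section{The linearized problem around $|k|^{-7/3}$}\label{sec:linear}

\subsection{The symbols}

Let $\mathcal L$ be the derivative of $w\mapsto\omega^{3/2}\cC(\f w)$ at $w=1$. If $Y_\ell$ is a spherical harmonic of degree $\ell$ and $|\Re s|<1/6$, the Funk-Hecke formula gives $\mathcal L(\omega^sY_\ell)=\lambda_\ell(s)\omega^sY_\ell$. We use two expressions for the symbol.

The first is read off \eqref{disint} at $\omega_1=1$:
\begin{equation}\label{kernel}
\begin{gathered}
\lambda_\ell(s)=\int_0^\infty\kappa_\ell(y)\,y^s\f_y\,\dd y-\nu,\\
\frac{\kappa_\ell(y)}2=\int\limits_{\omega_3=y}\!\sqrt m\,\Gamma_{13}(\f_2\f_4+\f_4-\f_2)\,\dd\omega_4
+\!\!\int\limits_{\omega_2=y,\ \omega_3<\omega_4}\!\!\!\sqrt m\,\Gamma_{12}(\f_3\f_4-\f_3-\f_4)\,\dd\omega_3 .
\end{gathered}
\end{equation}
For the second, write the bracket in \eqref{collision} as $n_1n_2n_3n_4(n_1^{-1}+n_2^{-1}-n_3^{-1}-n_4^{-1})$, linearize, and apply \eqref{zak}. Each sorted frequency plays the role of $\omega_1$ twice, so
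\begin{equation}\label{sym}
\lambda_\ell(s)=-2\int\sum_{i,j}\sigma_j(\sigma_i\rho_i-\Delta)\Big(\frac{\omega_i}{\omega_j}\Big)^s\Gamma_{ij}\,\dd\mu .
\end{equation}
The terms $i=j$ give $\nu=2\int\sum_i\rho_i\,\dd\mu>0$.

The derivative of $\cK$ at $\f$ only sees the spherical mean of a perturbation $h$. We write it as $\int K(r,y)\bar h(y)\,\dd y$, and set
\[
K(y)=K(1,y),\qquad \widehat K(s)=\int_0^\infty K(y)\,y^s\f_y\,\dd y .
\]
Then $\widehat K(0)=3j^*$, and \eqref{Kpp} gives $\lambda_0(s)=s(s+1)\widehat K(s)$. The symbol of $\cA$ is therefore $(s-1)(s+2)\widehat K(s)$ in degree $0$, and $\lambda_\ell(s)$ in degree $\ell\ge1$.

\begin{prop}\label{prop:spectral}
For all $\tau\in\R$ we have $\widehat K(i\tau)\ne0$, and $\lambda_\ell(i\tau)\ne0$ for every $\ell\ge1$.
\end{prop}

The proof occupies Sections \ref{sec:l0}--\ref{sec:l3}. For degrees $0$ and $1$ we need two identities. If $y<1$, the substitutions $x=z/(z+1-y)$ and $x=z/(1+y-z)$ give
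\begin{align*}
B_-(y)&:=\int_y^\infty\f_z\f_{z+1-y}\,\dd z=(1-y)^{-4/3}\int_y^1\f_x(1-x)^{1/3}\dd x,\\
B_+(y)&:=\int_y^{\frac{1+y}2}\f_z\f_{1+y-z}\,\dd z=(1+y)^{-4/3}\int_y^1\f_x(1+x)^{1/3}\dd x .
\end{align*}
We also need the bounds
\begin{align*}
c_0&:=\int_0^1\f_x\big[2-(1+x)^{1/3}-(1-x)^{1/3}\big]\dd x<\tfrac15,\\
c_1&:=\int_0^1\f_x\big[(1+x)^{1/3}-(1-x)^{1/3}\big]\dd x<1.01 .
\end{align*}
Both brackets have power series with nonnegative coefficients. The first is at most $\frac29\sum_{i\ge1}x^{2i}/i$, so $c_0\le2\pi^2/99$. The second is at most $\frac23x+(2^{1/3}-\frac23)x^3$.

\subsection{Degree zero}\label{sec:l0}

We compare $K$ with $\frac94\kappa_0$.

\medskip\noindent\underline{The range $y<1$.} With $v=y-z$, formula \eqref{kernel} reads
\[
\frac{\kappa_0(y)}2=\int_0^y\!\sqrt z\,\big[\f_z(\f_{1-v}+\f_{1+v}-2)+\f_{1-v}-\f_{1+v}\big]\dd z+\sqrt y\Big(B_-+B_+-2\int_y^1\f\Big).
\]
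We use $\f_{1-v}+\f_{1+v}-2\ge\frac{91}{36}v^2$, $\int_0^yz^{-2/3}v^2\dd z=\frac{27}{14}y^{7/3}$ and $(1\mp y)^{-4/3}\ge1\pm\frac43y$. They give
\[
\kappa_0(y)\ge\sqrt y\,\big(\tfrac{39}4y^{11/6}-2c_0-\tfrac83c_1y\big).
\]

By \eqref{G}, $K(y)$ is the sum of three contributions. The first term of $G_1$ with $x_1=y$ gives $2\sqrt y\,A(y)$, where
\[
A(y)=\iint_{x_2<x_3}(x_2-y-|1-x_3|)_+\f_{x_2}\f_{x_3}\le A(0)=\tfrac92c_0 .
\]
To compute $A(0)$, set $x_2=xx_3$ and integrate by parts twice in $x_3$.

The first term of $G_1$ with $x_1<y$ gives $2\int_0^yx^{-2/3}T(y-x)\,\dd x$, where
\[
T(v)=\int(v-|1-z|)_+\f_z\,\dd z\le T(1)v^2,\qquad T(1)=\tfrac{36}5(2-2^{5/6})<1.58 .
\]

The second term of $G_1$ gives at most $2\int_0^y\sqrt{y-v}\,U(v)\,\dd v$, where
\[
U(v)=\int_1^\infty\min(v,x-1)\,\f_x\f_{x-v}\,\dd x\le\big(\tfrac65+\tfrac34\big)v .
\]
Here we used $\min(v,x-1)\le v\min(1,x-v)$ and $\f_x\le\min(1,\f_{x-v})$.

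Altogether $K(y)\le\sqrt y\,(9c_0+7.2y^{11/6})$, and
\begin{equation}\label{low}
K(y)-\tfrac94\kappa_0(y)\le\sqrt y\,\big(2.7+6.1y-14.7y^{11/6}\big),\qquad y<1 .
\end{equation}

\medskip\noindent\underline{The range $y>1$.} For $r<y$, linearizing \eqref{Kpp} gives $\partial_r^2K(r,y)=2(J_1+J_2+J_3)(r)$, where
\begin{gather*}
J_1(r)=\int_0^r\sqrt z\,(\f_z-\f_r)(\f_{y-r+z}+\f_{y+r-z})\,\dd z,\\
J_2(r)=\sqrt r\int_0^\infty\f_{r+z}\f_{y+z}\,\dd z,\qquad
J_3(r)=\sqrt r\int_r^{\frac{r+y}2}\f_z\f_{r+y-z}\,\dd z .
\end{gather*}
At $r=1$ this second derivative is $\kappa_0(y)$.

We have $G_r\le2r\sqrt{\min(x_1,r)}$, and $G_r=0$ unless $2x_2\ge x_3-r$. Hence $K(r,y)=O(r^{4/3})$ as $r\to0$, and $K(y)=\int_0^1(1-r)\,\partial_r^2K(r,y)\,\dd r$. For $r\le1$,
\[
J_1(r)\le J_1(1),\qquad J_2(r)\le r^{-2/3}J_2(1),\qquad J_3(r)\le6r^{1/3}\f_{y/2},
\]
and $J_1(1)\ge\frac{14}3\f_y$ by convexity. Thus $K(y)\le J_1(1)+\frac92J_2(1)+8.7\f_y$, and
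\begin{equation}\label{high}
K(y)-\tfrac94\kappa_0(y)\le-7.6\,\f_y,\qquad y>1 .
\end{equation}

\medskip\noindent\underline{Conclusion.} In the first term of $G_1$, fix $x_1$ and one other variable $z$. As a function of the third variable, this term is a tent centered at $\max(z,1)$, of half-width $\min(z,1)-x_1$. Jensen's inequality gives
\[
j^*\ge\tfrac{27}{14}\int_0^\infty\min(z,1)^{7/3}\,\f_z\,\f_{\max(z,1)}\,\dd z=\tfrac{27}{14}\big(\tfrac6{13}+\tfrac34\big),
\]
so $\widehat K(0)>7$.

Let $\Theta_\alpha=\tau^2/(\alpha^2+\tau^2)=\alpha\int_0^\infty e^{-\alpha x}(1-\cos\tau x)\,\dd x$. Since $\lambda_0(0)=0$, the bounds \eqref{low} and \eqref{high} give
\begin{align*}
\Re\big[\widehat K-\tfrac94\lambda_0\big](i\tau)&=\widehat K(0)-\int\big(K-\tfrac94\kappa_0\big)\f_y\,(1-\cos(\tau\log y))\,\dd y\\
&\ge7-8.1\,\Theta_{1/3}+\tfrac34(7.6-6.1)\,\Theta_{4/3}+6.7\,\Theta_{13/6}.
\end{align*}
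This is positive, because $\Theta_{1/3}\le1$ and $\Theta_{1/3}-\Theta_{13/6}\le\frac{11}{15}$. As $\widehat K-\frac94\lambda_0$ is a multiple of $\widehat K$, we get $\widehat K(i\tau)\ne0$.

\subsection{Degree one}

Here the real part of the symbol changes sign, and we use the conservation of momentum instead.

\medskip\noindent\underline{The point $\tau=0$.} We show that the integrand of \eqref{sym} makes $\lambda_1(0)>0$. By homogeneity, take $M=1$. The matrix $H_{ij}=\sigma_i\sigma_j\,\E\,k_i\cdot k_j$ has zero row sums, and its off-diagonal entries are negative by \eqref{gamma1}. Therefore
\begin{multline*}
-\sum_{i,j}\sigma_j(\sigma_i\rho_i-\Delta)\Gamma_{ij}\\
=\sum_{i<j}|H_{ij}|\,|\omega_i^{2/3}-\omega_j^{2/3}|\,|\omega_i^{-1/2}-\omega_j^{-1/2}|-\tfrac23\Delta\sqrt m\Big(1-\sqrt{\tfrac m{pq}}\Big).
\end{multline*}
The pairs $(M,p)$ and $(M,q)$ contribute at least
\[
\tfrac13tt'(t+t')=\tfrac13tt'(1-m)\ge2tt'\sqrt m\,(1-m^{1/6}).
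\]
On the other hand, $pq-m=tt'$, $\Delta\le\frac76t(1-m^{1/6})$, $t\le p$ and $q\ge\frac12$. So the last term is at most $\frac{14}9tt'\sqrt m\,(1-m^{1/6})$, and $\lambda_1(0)>0$.

\medskip\noindent\underline{The points $\tau\ne0$.} By \eqref{gamma1}, $|\Gamma_{ij}|\le\sqrt{\omega_i/\omega_j}$ for all $i,j$, so \eqref{kernel} and \eqref{sym} converge absolutely at $s=-\frac12$. Since $\sum_j\sigma_jk_j=0$, \eqref{sym} gives $\lambda_1(-\frac12)=0$.

Put $y=e^x$ and $h(x)=y\f_y\kappa_1(y)=2y^{-2/3}I(y)$. Then $\nu=\int he^{-x/2}\dd x$, and hence
\begin{equation}\label{comb}
\frac{\Im\lambda_1(i\tau)}{2\tau}-\Re\lambda_1(i\tau)=\int_\R h\,\psi\,\dd x,\qquad \psi(x)=e^{-x/2}-\cos\tau x+\frac{\sin\tau x}{2\tau}.
\end{equation}
We prove that this integral is positive.

For $y>1$, \eqref{kernel} and \eqref{gamma1} give
\[
I(y)=\tfrac{11}4+\tfrac13L(y)+\tfrac13J_2(1)+\int_0^1\!\sqrt z\,(\f_z-1)\Big[\big(1-\tfrac{2z}3\big)\f_{y-1+z}-\tfrac z3\f_{y+1-z}\Big]\dd z,
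\]
where $L(y)=2\int_1^y\f-J_3(1)\ge0$. The last two terms are nonnegative and decreasing in $y$. Since $\partial_yJ_3(1)\ge\f_y-\f_{(1+y)/2}$, we have $yL'\le y\f_y+y\f_{(1+y)/2}\le2.4$. So $y^{-2/3}(\frac54+\frac13L)$ decreases. It follows that $h(x)-3e^{-2x/3}$ is nonnegative and decreasing for $x>0$.

The primitive $\Psi(x)=\int_0^x\psi$ solves $\Psi'+\frac12\Psi=(1+\frac1{4\tau^2})(1-\cos\tau x)$, so $\Psi\ge0$ for $x>0$. Consequently
\[
\int_0^\infty h\psi\ge3\int_0^\infty e^{-2x/3}\psi=3\Big(\frac67-\frac{1/6}{4/9+\tau^2}\Big)\ge\frac{81}{56}>1.44 .
\]

For $y<1$, again with $v=y-z$,
\begin{multline*}
I(y)=\tfrac13y^{3/2}(B_--B_+)+\int_0^y\sqrt z\,\Big\{\big(y-\tfrac{2z}3\big)\big[\f_z(\f_{1-v}-1)+\f_{1-v}\big]\\
+\tfrac z3\big[\f_z(1-\f_{1+v})+\f_{1+v}\big]\Big\}\dd z .
\end{multline*}
From $B_--B_+\ge-c_1$ and $\f_{1-v}-1\ge\frac76v$ we get $I(y)\ge y^{3/2}(\frac{19}8y^{5/6}-0.34)$. For $x<0$ we have $0\le\psi\le2e^{-x/2}$. With $y_0^{5/6}=\frac8{19}\cdot0.34$,
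\[
\int_{-\infty}^0h\psi\ge-4\int_0^{y_0}\big(0.34-\tfrac{19}8y^{5/6}\big)y^{-2/3}\dd y=-\tfrac{60}7\cdot0.34\,y_0^{1/3}>-1.35 .
\]
Thus \eqref{comb} is positive, and $\lambda_1(i\tau)\ne0$.

\subsection{Degree two}

For all $\ell\ge2$ we prove $\Re\lambda_\ell(i\tau)<0$. From now on $q=1$ and $M=1+t$. Set $C_{ij}=\Gamma_{ij}\cos(\tau\log(\omega_i/\omega_j))$. By \eqref{sym}, $\Re\lambda_\ell(i\tau)=-2\int F\,\dd\mu$, where
\begin{equation}\label{F}
\begin{gathered}
F=(1+\rho_q)(1-C_{Mq})+\rho_p-(1+\rho_p)C_{Mp}+(1+\rho_m+\Delta)C_{pq}+\rho_m-R,\\
R=(\rho_m+\rho_p)C_{mp}+(\rho_m+\rho_q)C_{mq}-(1+\rho_m-2\Delta)C_{mM}.
\end{gathered}
\end{equation}
We use two elementary bounds:
\begin{equation}\label{Delta}
0\le\Delta\le1-2^{-1/6}<0.11,\qquad \rho_m+\Delta\le\rho_p+0.004 .
\end{equation}
For the first, the second derivative of $x^{7/6}$ is positive and decreasing, so $0\le M^{7/6}\Delta\le(t+t')^{7/6}-t^{7/6}-t'^{7/6}$. For the second,
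\[
M^{7/6}(\rho_p-\rho_m-\Delta)=2(p^{7/6}-m^{7/6})-(M^{7/6}-1)\ge1.9\,t^{7/6}-\tfrac76t\ge-0.004 .
\]

Let $\ell=2$. Lemma \ref{lem:gamma} gives $|R|\le\frac35(\rho_m+m/M)$. From \eqref{gamma2} we get $\Gamma_{Mq}\ge0$ and $|\Gamma_{Mp}|,|\Gamma_{pq}|\le\frac12$, as well as
\begin{gather*}
1-\Gamma_{Mq}=\frac{\frac32p+\frac m2(1-p)-\frac7{10}m^2}{M}\ge\frac{3p}{2(1+p)},\\
|\Gamma_{Mp}-\Gamma_{pq}|=\frac t{pM}\Big|t+\frac{tt'}2-\frac{m^2}5\Big|\le\frac{3t}{2M}.
\end{gather*}
Moreover $\Gamma_{Mp}\Gamma_{pq}\le\frac14\Gamma_{Mq}$. Indeed, if both factors are negative, the product is at most $t'(t'-2t)/(4M)$. If both are positive, it is at most $(\frac{m^2}5+\frac{tt'}2)(\frac{m^2}5-\frac{tt'}2)/(p^2M)\le m^2/(25M)$.

With $\vartheta=\tau\log M$ and $Z=|1-e^{i\vartheta}|$, it follows that
\[
|C_{Mp}-C_{pq}|\le|\Gamma_{Mp}e^{i\vartheta}-\Gamma_{pq}|\le\frac{3t}{2M}+\frac12\sqrt{\Gamma_{Mq}}\,Z,
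\]
while $1-C_{Mq}=1-\Gamma_{Mq}+\frac12\Gamma_{Mq}Z^2$. By \eqref{Delta},
\[
\rho_p(1-C_{Mp})+(\rho_m+\Delta)C_{pq}\ge-0.002 .
\]
We insert these bounds in \eqref{F} and minimize in $Z$:
\[
F\ge(1+\rho_q)\frac{3p}{2(1+p)}-\frac{3t}{2M}-\frac{3m}{5M}-\frac1{8(1+\rho_q)}-0.002 .
\]
Now $\frac p{1+p}-\frac tM\ge\frac m{2M}$, $\rho_q\ge(1+p)^{-7/6}$ and $\frac2{1+\rho_q}\le M^{7/12}\le1+\frac7{12}p$. Hence
\[
F\ge\tfrac32p(1+p)^{-13/6}-\tfrac1{16}\big(1+\tfrac7{12}p\big)-0.002 .
\]
The marginal of $\mu$ in $p$ is $18\,\dd(p^{1/6})$. Therefore
\[
\frac1{18}\int F\,\dd\mu\ge\frac3{14}\,2^{-7/6}-\frac{13}{192}-0.002>0.02 .
\]

\subsection{Degrees three and higher}\label{sec:l3}

Let $\ell\ge3$, $P=P_\ell$ and $\Lambda=\ell(\ell+1)$. Set
\[
\gamma=5^{-1/2},\qquad \beta=5(1-\gamma),\qquad Q(x)=1-\beta\min(x,\tfrac15).
\]
Thus $\gamma\le Q\le1$ on $[0,1]$.

\begin{lem}\label{lem:legendre}
\begin{enumerate}[(a)]
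\item $|P(x)|\le Q(1-x^2)$. If $x\ge0$ and $|P(x)|>\gamma$, then $P$ is positive and increasing on $[x,1]$.
\item $P(x)^2+(1-x^2)P'(x)^2/\Lambda\le\frac15$ for $x^2\le\frac15$.
\item $P(\cos\theta)\le1-\frac14\Lambda\theta^2+\frac1{64}\Lambda^2\theta^4$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $E_\ell$ the left-hand side of (b). It is even, and increasing on $[0,1]$ by Legendre's equation. The classical identity
\[
\ell^2P_\ell^2+(1-x^2)P_\ell'^2=\ell^2P_{\ell-1}^2+(1-x^2)P_{\ell-1}'^2
\]
gives $E_\ell\le E_{\ell-1}$. Since $E_3(\gamma)=\frac15$, (b) follows.

Let $x_\ell$ be the largest critical point of $P_\ell$. As $E_\ell$ increases, $|P_\ell|\le|P_\ell(x_\ell)|$ on $[0,x_\ell]$. By a theorem of Szeg\H o \cite{Sz}, $|P_\ell(x_\ell)|$ decreases with $\ell$, and it equals $\gamma$ for $\ell=3$. On $[x_\ell,1]$ the polynomial $P_\ell$ increases. There, the identity $(1-x)(P_\ell'+P_{\ell-1}')=\ell(P_{\ell-1}-P_\ell)$ and interlacing give $P_\ell\le P_{\ell-1}\le\dots\le P_3$. On $[0,1]$, $P_3$ is a convex function of $1-x^2$. It equals $\gamma$ when $1-x^2=\frac15$ and is at most $\gamma$ when $1-x^2\ge\frac15$. This proves (a).

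Finally, $P(\cos\theta)$ is a convex combination of cosines, so it lies below its Taylor polynomial $1-\frac14\Lambda\theta^2+(\frac{\Lambda^2}{64}-\frac\Lambda{96})\theta^4$.
\end{proof}

Lemma \ref{lem:gamma} gives $|R|\le\frac67\rho_m$, so we may drop $\rho_m-R$ from \eqref{F}.

Write $m=pw$, $a^2=m\zeta^2$ and $\eta=m-a^2$. At fixed $p$, under $\mu$ and $\E$, the variable $w$ has density $\frac13w^{-2/3}$ on $(0,1)$, and $|\zeta|$ is independent and uniform. Denoting this average by $\langle\cdot\rangle$, we have
\[
\int F\,\dd\mu=18\int_0^1\langle F\rangle\,\dd(p^{1/6}),\qquad \langle a^2\rangle=\frac p{12},\qquad\langle\eta\rangle=\frac p6 .
\]
The probability that $\eta/p\le x$ is at most $x^{1/3}\int_0^1(1-\zeta^2)^{-1/3}\dd\zeta\le1.294\,x^{1/3}$. Integrating in $x$, and using $Q^2\le1-(1+\gamma)(1-Q)$, we get
\begin{equation}\label{Qmean}
\big\langle\min(\tfrac\eta p,\tfrac15)\big\rangle\ge0.0864,\qquad 2\gamma\big\langle Q(\tfrac\eta p)\big\rangle\le0.681,\qquad\big\langle Q(\tfrac\eta p)^2\big\rangle\le0.655 .
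\end{equation}
Note that $|P(b/\sqrt p)|\le Q(\eta/p)$.

\medskip\noindent\underline{Small $p$: a bounded loss.} Let $p\le\frac16$. Define the latitudes $\theta_M,\theta_q$ by $\sin\theta_M=b/\sqrt M$ and $\sin\theta_q=a$. Both squared sines are at most $\frac16$. The angle between $k_M$ and $k_q$ is $\theta=\theta_M-\theta_q<\frac\pi2$. With $\vartheta=\tau\log M$, put
\[
D=P(\sin\theta_M)e^{i\vartheta}-P(\sin\theta_q),\qquad X^2=2\big(1-P(\cos\theta)\cos\vartheta\big).
\]
Both terms of $D$ have modulus at most $\gamma$. Also $\frac12(1+\rho_q)\ge0.917$. Lemma \ref{lem:gamma}, \eqref{F} and \eqref{Delta} give
\[
F\ge\E\big[0.917X^2-Q(\eta/p)\,|D|\big]-0.002 .
\]
If $X^2\ge0.98$, the bracket is positive because $|D|\le2\gamma$.

Otherwise $|P(\cos\theta)|>0.51$. Lemma \ref{lem:legendre}(a) and (c) then give $P(\cos\theta)>0.51$ and $\Lambda\theta^2<2.3$. Using (c) again, $2(1-P(\cos\theta))\ge0.428\Lambda\theta^2$. By (b),
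\begin{align*}
|D|^2&=\big(P(\sin\theta_M)-P(\sin\theta_q)\big)^2+2P(\sin\theta_M)P(\sin\theta_q)(1-\cos\vartheta)\\
&\le\tfrac15\Lambda\theta^2+\tfrac25(1-\cos\vartheta).
\end{align*}
Since $X^2=2(1-P(\cos\theta))+2P(\cos\theta)(1-\cos\vartheta)$, we get $|D|^2\le0.47X^2$.

In both cases the bracket is at least $-0.129\,Q(\eta/p)^2$. By \eqref{Qmean}, $\langle F\rangle\ge-0.087$, and
\begin{equation}\label{loss}
\int_0^{1/6}\langle F\rangle\,\dd(p^{1/6})\ge-0.087\cdot6^{-1/6}>-0.065 .
\end{equation}

\medskip\noindent\underline{Large $p$: a larger gain.} Here we discard the phases. Set
\[
g=1-Q\Big(\frac{t+\eta}M\Big)Q(\eta),\qquad g'=\gamma\,Q(\eta/p).
\]
Then $g+g'\le1$, $g'<\frac12$, and $1-|\Gamma_{Mq}|\ge\E g$ by Lemma \ref{lem:gamma}.

If $a^2\le\frac34$, then $1-b^2/M\ge(1-a^2)/(2-a^2)\ge\frac15$. So $|P(a)|$ and $|P(b/\sqrt M)|$ are at most $\gamma$, and
\[
|\Gamma_{Mp}|,\ |\Gamma_{pq}|\le\E\big[g'+(1-\gamma)\ind_{a^2>3/4}\big].
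\]
Using $1+\rho_q=2-\rho_p+\rho_m-\Delta$, we find
\begin{multline*}
(1+\rho_q)g+\rho_p-(2+\rho_p+\rho_m+\Delta)g'\\
=2g-2g'+\rho_p(1-g-g')+\rho_m(g-g')-\Delta(g+g')\ge2g-2g'-\Delta,
\end{multline*}
where the last step uses $\rho_p\ge\rho_m$. Also $2+\rho_p+\rho_m+\Delta\le4$.

The event $a^2>\frac34$ requires $p,w,\zeta^2>\frac34$, so its probability is at most $0.0123\cdot\ind_{p>3/4}$. With \eqref{Delta} and \eqref{Qmean},
\[
\langle F\rangle\ge2\langle g\rangle-0.791-0.028\cdot\ind_{p>3/4}.
\]

Since $t+\eta=p-a^2$ and $M\le1+p-a^2$,
\[
\langle g\rangle\ge\bar g(p):=\beta\,\big\langle\tfrac45\min(p-a^2,\tfrac14)+\gamma\min(\eta,\tfrac15)\big\rangle .
\]
The function $\bar g$ is concave, because $a^2$ and $\eta$ are proportional to $p$. It satisfies
\begin{gather*}
\bar g(\tfrac16)=\tfrac\beta6\big(\tfrac{11}{15}+\tfrac\gamma6\big),\qquad \bar g(\tfrac14)\ge\beta\big(\tfrac{11}{60}+\tfrac\gamma{30}\big),\\
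\bar g(1)\ge\beta\big(\tfrac15(1-0.0123)+0.0864\,\gamma\big).
\end{gather*}
Hence $2\bar g-0.791$ is at least $-0.047$, $0.304$ and $0.514$ at these three points. By concavity, its integral over $[\frac16,\frac14]$ against $\dd(p^{1/6})$ is positive, and
\begin{equation}\label{gain}
\int_{1/6}^1\langle F\rangle\,\dd(p^{1/6})\ge\int_{1/4}^1\big(0.304+0.28(p-\tfrac14)\big)\dd(p^{1/6})-0.002>0.078 .
\end{equation}
Adding \eqref{loss} and \eqref{gain} gives $\Re\lambda_\ell(i\tau)<0$. This completes the proof of Proposition \ref{prop:spectral}. \qed

\subsection{Inversion of the linearized operator}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
By \eqref{disint}, $\cA=-\nu+\mathcal B$, where $\mathcal B$ is an integral operator. Its kernel is a function of $x=\log(\omega'/\omega)$ and $\hat k\cdot\hat k'$. By Section \ref{sec:nonlinear}, this kernel is integrable against $e^{|x|/12}$. The corresponding weighted $L^1$ norm is submultiplicative, and it bounds the operator norm for each $\|\cdot\|_{s,c}$ with $|s|\le1/12$.

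By density, write $\mathcal B=\mathcal B_N+\mathcal R$, where the kernel of $\mathcal B_N$ is a polynomial of degree $N$ in $\hat k\cdot\hat k'$ and $\mathcal R$ has norm less than $\nu$. The projections $\Pi_\ell$ on harmonics of degree $\ell$ are bounded for our norms and commute with these operators. On the range of $1-\sum_{\ell\le N}\Pi_\ell$ we have $\cA=-\nu+\mathcal R$, which is inverted by a Neumann series.

On the range of $\Pi_\ell$, $\ell\le N$, the operator $\cA$ is $-\nu$ plus a convolution in $x$. Its symbol is continuous for $|\Re s|\le1/12$ and tends to $-\nu$ at infinity in this strip. By Proposition \ref{prop:spectral} it has no zero on the imaginary axis. Hence there is $\delta_0>0$ such that none of these finitely many symbols vanishes for $|\Re s|\le\delta_0$.

We now apply the weighted Wiener lemma \cite[\S18]{GRS}: a nonzero constant plus a kernel in $L^1(e^{\delta_0|x|}\dd x)$ has an inverse of the same form if its symbol does not vanish for $|\Re s|\le\delta_0$. Summing the inverses on these finitely many ranges gives $\cA^{-1}$ with the stated bounds.
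\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

\begin{proof}[Proof of Proposition \ref{prop:nonlinear}]
We bound each monomial in absolute value. It suffices to treat the majorant $|u|\le\omega^s$, $|v|,|w|\le1$, since the majorant $c+\omega^s$ is a sum of two such terms.

Each monomial of \eqref{disint} is then at most $M^{7/6}\f_1\f_2\f_3\f_4\,\omega_1^s(M/m)^{|s|}$. By \eqref{zak}, its contribution to $\omega^{3/2}\cC$ is
\[
\lesssim\omega_1^s\int m^{-|s|}\dd\mu\lesssim\omega_1^s .
\]

For $\cK(r)/r$, scaling reduces us to $r=1$. In the variables \eqref{mu}, the test function $(1-\omega)_+$ contributes a factor $O(\min(1,q)\ind_{qm<1})$, and the four frequencies lie between $qm$ and $2q$. The integral over $\dd q/q$ is therefore $O(m^{-|s|}(1+|\log m|))$. This is $\mu$-integrable, uniformly for $|s|\le1/12$.

Taking $v=w=1$ and $s=\pm1/12$ gives the integrability of the kernel used in the proof of Proposition \ref{prop:linear}.
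\end{proof}

\end{document}
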